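\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{claim}[thr]{Claim}
\newtheorem{con}[thr]{Conjecture}

\numberwithin{equation}{section}

\def\Mat{\operatorname{Mat}}

\begin{document}

\title[A short proof that a commuting graph can have diameter six]{A short proof that the commuting graph \\ of a matrix ring can have diameter six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C50, 12F05, 15A27}
\keywords{Commuting graph, field extension, skew polynomial}

\begin{abstract}
Shitov proved that the commuting graph of a matrix ring over a field can be connected with diameter six, which is the largest possible value. We give a short proof of this theorem, using an explicit pair of matrices over the $2$-adic numbers. The main step is a comparison of two leading coefficients.
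\end{abstract}

\maketitle

\section{Introduction}

Commuting graphs have been studied for groups, rings, and semigroups, and a recurring question is how large their diameters can be. For finite groups, there is no bound at all~\cite{GiPa}, but matrix algebras behave differently. Given a field $\mathbb{F}$, let $\Gamma(\mathbb{F},n)$ be the graph on the non-scalar elements of $\Mat_n(\mathbb{F})$ in which two distinct matrices are adjacent when they commute. Akbari, Mohammadian, Radjavi, and Raja showed that a connected graph of this kind has diameter at most six, and they expected that this bound is never attained.

\begin{con}\cite[Conjecture~5]{AMRP}\label{ConjFive}
Every connected graph $\Gamma(\mathbb{F},n)$ has diameter at most five.
\end{con}

The conjecture holds over algebraically closed fields~\cite{AMRP}, and it holds over finite fields when $n$ is not the square of a prime~\cite{DKKO}. It was refuted by Shitov~\cite{Shitov}, who built a field with Zorn's lemma and found matrices at distance six by estimating transcendence degrees. Later, Dol\v{z}an, Kokol Bukov\v{s}ek, and Kuzma~\cite{DKK} showed that the disconnected graph $\Gamma(\mathbb{Q},2p)$ has a component of diameter six for every prime $p\geqslant7$. Morrison~\cite{Mor} adapted their argument to the connected graph $\Gamma(\mathbb{Q}_2,2p)$. He obtains the required field extension from Krasner's enumeration of extensions of local fields, and he quotes the main matrix computation from~\cite[Proposition~3.4]{DKK}. We give a direct proof of the following result, which uses none of these tools.

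\begin{thr}\label{ThrMain}
For every prime $p\geqslant11$, the graph $\Gamma(\mathbb{Q}_2,2p)$ is connected and has diameter six.
\end{thr}

Section~2 contains the facts on fields that we need. In Section~3, we write down two matrices and reduce the bound on their distance to one claim, which is proved in Section~4. A separate computation at the end of that section adds the primes $5$ and $7$. The first of them gives $\Gamma(\mathbb{Q}_2,10)$, whose diameter was left open in~\cite[Section~4]{Mor}.

\section{The field}

We write $F=\mathbb{Q}_2$ and fix a prime $p\geqslant5$. Recall that a finite extension of $F$ with ramification index $e$ and residue degree $f$ has degree $ef$. It contains the unramified extension of degree $f$, which is cyclic over $F$; see~\cite[Chapter~II]{Neu}. Apart from textbook material, we cite only the following two general facts, as do~\cite{Shitov} and~\cite{Mor}.

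\begin{thr}\cite[Theorem~6]{ABM}, \cite[Theorem~17]{AMRP}\label{ThrKnown}
Let $\mathbb{F}$ be a field and $n\geqslant3$. The graph $\Gamma(\mathbb{F},n)$ is connected if and only if every field extension of $\mathbb{F}$ of degree $n$ has a proper intermediate field. If this graph is connected, then its diameter is at most six.
\end{thr}

\begin{lem}\label{LemConn}
Every extension $E\supset F$ of degree $2p$ has a proper intermediate field.
\end{lem}

\begin{proof}
If the residue degree $f$ exceeds one, then the cyclic subextension of degree $f$ has a subfield of prime degree over $F$. If $f=1$, then $2=u\pi^{2p}$, where $\pi$ is a uniformizer of $E$ and $u$ is a unit. The residue field is $\mathbb{F}_2$, so $u\equiv1\pmod\pi$, and $u$ is a $p$th power by Hensel's lemma. Thus $E$ contains a root of the Eisenstein polynomial $t^p-2$.
\end{proof}

Let $K$ be the unramified extension of $F$ of degree $p$. Its Galois group is generated by the Frobenius automorphism $\sigma\colon a\mapsto a^\sigma$, and we have $a^\sigma\equiv a^2\pmod 2$ for all integers $a$ of $K$. We choose an integer $\omega$ of $K$ whose residue lies outside $\mathbb{F}_2$, and we set
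$$w=1+2\omega,\qquad\theta=\sqrt{w},\qquad L=K(\theta).$$

\begin{lem}\label{LemSub}
We have $[L:K]=2$, and $F(x)\supset K$ for every $x\in L\setminus F$. In particular, $L=F(\theta)$.
\end{lem}

\begin{proof}
Let us check that $w$ is not of the form $\lambda y^2$ with $\lambda\in F$ and $y\in K$. Otherwise, $ww^\sigma=z^2$ with $z=\lambda yy^\sigma\in K$. Since $z^2\equiv1\pmod2$, we get $z\equiv1\pmod2$ and hence $z^2\equiv1\pmod4$. However, $ww^\sigma\equiv1+2(\omega+\omega^2)\not\equiv1\pmod4$.

So $w$ is not a square in $K$, and $[L:K]=2$. Suppose that $M=F(x)$ does not contain $K$. Since $K$ is Galois of prime degree over $F$, we have $[KM:M]=p$, which forces $[M:F]=2$ and $KM=L$. Writing $M=F(\sqrt\lambda)$ with $\lambda\in F$, we obtain $K(\sqrt\lambda)=K(\sqrt w)$. Then $w/\lambda$ is a square in $K$, contrary to the first paragraph.
\end{proof}

\section{The matrices}

We identify $\Mat_{2p}(F)$ with the algebra of $F$-linear operators on $L=K\oplus K\theta$. Such an operator is a $2\times2$ matrix whose entries are $F$-linear operators on $K$. Elements of $K$ act by multiplication, so the $K$-linear operators on $L$ form the subalgebra $\Mat_2(K)$. The word \textit{scalar} always means a multiple of $I$ by an element of $F$. Let $\Theta$ be the operator of multiplication by $\theta$.

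\begin{lem}\label{LemBall}
Every vertex of $\Gamma(F,2p)$ at distance at most two from $\Theta$ belongs to $\Mat_2(K)$.
\end{lem}

\begin{proof}
If $S$ is such a vertex, then some non-scalar $M$ commutes with both $\Theta$ and $S$. The operator $M$ is linear over $F(\theta)=L$, so it is the multiplication by some $x\in L\setminus F$. Therefore, $S$ is linear over $F(x)$, which contains $K$ by Lemma~\ref{LemSub}.
\end{proof}

Now we consider the $F$-linear operator $\varphi=\sigma+\sigma^2$ on $K$ and the matrices
$$P=\begin{pmatrix}1&0\\ \varphi&1\end{pmatrix},\qquad
P^{-1}=\begin{pmatrix}1&0\\ -\varphi&1\end{pmatrix},\qquad
J=J^{-1}=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

\begin{claim}\label{ClaMain}
Let $p\geqslant11$. If $S,T\in\Mat_2(K)$ are non-scalar, then $P^{-1}SP$ and $JP^{-1}TPJ$ do not commute.
\end{claim}

We postpone the proof of the claim and first derive the bound on the distance.

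\begin{thr}\label{ThrSix}
If $p\geqslant11$, then the matrices $A=P^{-1}\Theta P$ and $B=JAJ$ are at distance at least six in $\Gamma(F,2p)$.
\end{thr}

\begin{proof}
A path of length at most five from $A$ to $B$ contains commuting, possibly equal, vertices $U$ and $V$ within distance two of $A$ and $B$, respectively. Conjugations are automorphisms of the graph, so Lemma~\ref{LemBall} gives $U=P^{-1}SP$ and $V=JP^{-1}TPJ$ with non-scalar $S,T\in\Mat_2(K)$. This contradicts Claim~\ref{ClaMain}.
\end{proof}

\section{Proof of Claim~\ref{ClaMain}}

By Dedekind's lemma, the operators $1,\sigma,\ldots,\sigma^{p-1}$ are linearly independent over $K$. Hence an operator of the form
$$C_0+C_1\sigma+\ldots+C_k\sigma^k,\qquad C_i\in\Mat_2(K),\quad k<p,$$
determines its coefficients $C_i$. If $C_k\neq0$, then we call $k$ its \textit{degree} and $C_k\sigma^k$ its \textit{leading term}. We use the same words for operators on $K$. Products are computed by the rule $\sigma a=a^\sigma\sigma$ for $a\in K$, and $E_{ij}$ denote the $2\times2$ matrix units.

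\begin{lem}\label{LemLead}
For every non-scalar $S\in\Mat_2(K)$, there is $\lambda\in F$ such that $P^{-1}SP-\lambda I$ has leading term $uE_{21}\sigma^i$ with $u\in K\setminus\{0\}$ and $0\leqslant i\leqslant4$.
\end{lem}

\begin{proof}
For $S=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, we have
\begin{equation}\label{eqConj}
P^{-1}SP=\begin{pmatrix}a+b\varphi&b\\ \gamma&d-\varphi b\end{pmatrix},\qquad
\gamma=c+d\varphi-\varphi a-\varphi b\varphi.
\end{equation}
If $b\neq0$, then $\gamma$ has degree four and the other entries have degree at most two, so we take $\lambda=0$. If $b=0$, then the other entries lie in $K$, and
$$\gamma=c+(d-a^\sigma)\sigma+(d-a^{\sigma^2})\sigma^2.$$
Here $\lambda=0$ works again unless $a^\sigma=d=a^{\sigma^2}$. In this last case, $a$ is fixed by $\sigma$, so $a=d\in F$. Then $P^{-1}SP-aI=cE_{21}$, and $c\neq0$ because $S$ is non-scalar.
\end{proof}

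\begin{proof}[Proof of Claim~\ref{ClaMain}]
Subtracting scalars does not affect commutation, and we have $JE_{21}J=E_{12}$. By Lemma~\ref{LemLead}, we can therefore assume that $U=P^{-1}SP$ and $V=JP^{-1}TPJ$ have leading terms $uE_{21}\sigma^i$ and $vE_{12}\sigma^j$, where $i+j\leqslant8<p$. Then the leading terms of $UV$ and $VU$ are
$$uv^{\sigma^i}E_{22}\,\sigma^{i+j}\qquad\text{and}\qquad vu^{\sigma^j}E_{11}\,\sigma^{i+j},$$
respectively, so $UV\neq VU$.
\end{proof}

Theorem~\ref{ThrMain} follows. Indeed, $\Gamma(F,2p)$ is connected with diameter at most six by Theorem~\ref{ThrKnown} and Lemma~\ref{LemConn}, and Theorem~\ref{ThrSix} gives two vertices at distance six. In particular, Conjecture~\ref{ConjFive} is false.

\medskip

The next statement is not needed for this conclusion. It shows that a small change of $B$ gives two more examples.

\begin{prop}\label{PropSmall}
Theorem~\ref{ThrMain} also holds for $p=5$ and $p=7$.
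\end{prop}

\begin{proof}
We replace $B$ by $Q^{-1}\Theta Q$, where $Q=I+E_{12}\sigma$. As in the proof of Theorem~\ref{ThrSix}, it suffices to show that $U=P^{-1}SP$ and $V=Q^{-1}TQ$ do not commute for non-scalar $S,T\in\Mat_2(K)$. The matrix $U$ is given by~\eqref{eqConj}, where $\gamma\neq0$ by Lemma~\ref{LemLead}. For $T=\left(\begin{smallmatrix}e&f\\g&h\end{smallmatrix}\right)$, we have
$$V=\begin{pmatrix}e-\sigma g&\beta\\ g&h+g\sigma\end{pmatrix},\qquad
\beta=f+(e-h^\sigma)\sigma-g^\sigma\sigma^2.$$
If $\beta=0$, then $V=T=\operatorname{diag}(h^\sigma,h)$, and $h\notin F$ because $T$ is non-scalar. Assume that $UV=VU$. All the equations below have degree at most $4<p$.

Suppose that $b\neq0$. The $(1,2)$ entries of $UV$ and $VU$ give
$$(a+b\varphi)\beta+b(h+g\sigma)=(e-\sigma g)b+\beta(d-\varphi b).$$
If $\beta=0$, this reads $bh=h^\sigma b$, which is impossible as $h\notin F$. So $\beta$ has a leading term $v\sigma^j$ with $j\leqslant2$, and the coefficients of $\sigma^{j+2}$ give $bv^{\sigma^2}=-vb^{\sigma^{j+2}}$. Taking the norm $N$ from $K$ to $F$, we get $N(bv)=(-1)^pN(bv)$, a contradiction.

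Thus $b=0$, and $\gamma$ has degree $i\leqslant2$. The $(1,1)$ entries give $\beta\gamma=(a^\sigma-a)g^\sigma\sigma$. If $g\neq0$, the left-hand side has degree $i+2>1$, which is impossible. So $g=0$ and $\beta\gamma=0$, whence $\beta=0$. Now the $(2,1)$ entries give $\gamma h^\sigma=h\gamma$, and the leading terms show that $h$ is fixed by $\sigma^{i+1}$. This automorphism generates the Galois group of $K$ over $F$, so $h\in F$, a contradiction.
\end{proof}

\bigskip

The plan of the proof, in which an extension with a single intermediate field reduces the problem to two conjugate centralizers, is due to Shitov~\cite{Shitov}. The use of $\mathbb{Q}_2$ and of a quadratic extension of $K$ comes from Morrison~\cite{Mor}, whose connectivity theorem includes Lemma~\ref{LemConn}. The expansion in powers of $\sigma$ and the statement of Claim~\ref{ClaMain} with a different conjugating matrix are due to Dol\v{z}an, Kokol Bukov\v{s}ek, and Kuzma~\cite{DKK}; we rely on the account of their results in~\cite[Section~3]{Mor}. Their matrix has the form $\left(\begin{smallmatrix}1&\sigma\\ \sigma&-\sigma^3\end{smallmatrix}\right)$, and its inverse involves $(1+\sigma)^{-1}$. The simplification here comes from the choice of $P$, which has a quadratic inverse and gives all leading terms the same shape. Leading term arguments for triangular polynomial matrices are classical; compare Nagao's description of $\operatorname{GL}_2$ over a polynomial ring~\cite{Nagao}.

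\end{document}
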